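\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sh}{\mathbf{\Sigma}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\lw}{{\textstyle \bigwedge}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
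\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[The shift theorem via polarization]{The shift theorem for the exterior algebra via polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ganapathy's shift theorem for $\GL$-equivariant modules over the infinite exterior algebra. The proof polarizes a single relation and inducts on the degree of the generators. It works in every characteristic, and it does not use noetherianity, homological algebra, or the Steinberg tensor product theorem. Finiteness of regularity and noetherianity follow from it.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Nagpal \cite{nag15} discovered that a finitely generated $\FI$-module, once shifted enough times, is an iterated extension of induced modules. Similar \emph{shift theorems} are now known for $\VI$-modules \cite{nag19}, for semi-linear representations of the infinite symmetric group \cite{ns19}, and for several algebras with an action of the infinite general linear group $\GL$ \cite{gan1, gan2, gan3}. They are a standard source of finiteness results for resolutions and local cohomology.

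For $\GL$-algebras in positive characteristic, the existing proofs are rather involved, because the shift functor kills Frobenius twisted representations. The purpose of this note is to give a proof in which Frobenius twists need no special treatment.

Let $k$ be an infinite field, let $\bV$ be the vector space with basis $x_1, x_2, \ldots$, and put $R = \lw(\bV)$. By an \emph{$R$-module} we mean a module with a compatible polynomial action of $\GL$. Ganapathy \cite[Theorems~1.1 and~1.2]{gan1} proved the following two theorems for $k$ algebraically closed of positive characteristic.

\begin{theorem}\label{thm:reg}
Every finitely generated $R$-module has finite Castelnuovo--Mumford regularity.
\end{theorem}

This is deduced from the main theorem of \cite{gan1}, which concerns the Schur derivative $\Sh$. The definitions are recalled in Section~\ref{s:bg}.

\begin{theorem}[Shift Theorem]\label{thm:shift}
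If $M$ is a finitely generated $R$-module, then $\Sh^n(M)$ is semi-induced, and in particular flat, for all sufficiently large $n$.
\end{theorem}

The proof given here goes as follows. A composition series of the generators reduces the theorem to a module $M = (R \otimes L)/N$, with $L$ irreducible of some degree $d$. If $N = 0$, then $M$ is already induced. Otherwise, take a homogeneous relation with a nonzero term $x_1 \cdots x_r \otimes w$. Substitute $x_i + y_i$ for $x_i$ when $i \le r$, and keep the part that is linear in each new variable $y_i$. The result is a relation in $\Sh^r(M)$ of the form
\[
y_1 \cdots y_r \otimes w + (\text{multiples of generators of degree} < d) = 0.
\]
Since $w$ generates $L$, this one relation makes every generator of degree $d$ redundant, and we finish by induction on $d$.

\begin{remark}
In the leading term above, all of the $y_i$ come from the exterior algebra. We therefore need to know nothing about the weights of $L$, which is why the characteristic plays no role.
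\end{remark}

\subsection{Additional results}
Local noetherianity of the category of $R$-modules is an input to the proof in \cite{gan1}. Here it is a consequence of the shift theorem (Theorem~\ref{thm:noeth}). With small changes, our argument also proves the shift theorems of \cite{gan2, gan3} for truncated polynomial rings and divided power algebras (Corollary~\ref{cor:other}).

\subsection{Relation to other work}

\subsubsection{The earlier proof}
The only earlier proof of Theorem~\ref{thm:shift} in positive characteristic that we know is the one in \cite{gan1}. It adapts the method of Li--Yu \cite{ly17}, whose main step is to show that a torsion-free module $M$ is semi-induced if $\De(M) = \coker(M \to \Sh(M))$ is. For $R$, this step requires a characterization of semi-induced modules by $\Tor$, a bound on the degrees of relations, and a classification of the torsion-free modules with $\De(M) = 0$, which rests on the Steinberg tensor product theorem. The reduction to torsion-free modules requires noetherianity, which is derived from a theorem of Cohen by Gr\"obner methods. The sequels \cite{gan2, gan3} follow the same plan. Our proof of Theorem~\ref{thm:shift} uses none of these ingredients. What it shares with \cite{gan1} is the elementary formula for the shift of an induced module (Lemma~\ref{lem:induced}). Our deduction of Theorem~\ref{thm:reg} is the usual one, as in \cite[Section~5.1]{gan1}, with a count of weights in place of noetherianity.

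\subsubsection{Symmetric groups}
The outline of our induction is not new. Church--Ellenberg--Farb--Nagpal \cite[Section~2.2]{cefn} split the shift of a free $\FI$-module into a copy of that module and a part generated in lower degree, and project submodules onto the first piece. Nagpal's original proof \cite[Theorem~A]{nag15} builds on this. The closest precedent is due to Nagpal--Snowden \cite[Proposition~3.3]{ns19}, who show that a proper quotient of a standard semi-linear representation of the infinite symmetric group has smaller generation degree after shifting. Our contribution is Proposition~\ref{prop:key}, which establishes the corresponding statement for $R \otimes L$ by polarization.

\subsubsection{$\GL$-varieties}
Shifting and differentiating one equation in order to eliminate an irreducible piece of top degree is an idea of Draisma \cite{dra19}. Snowden \cite{sno21} gave a version for modules in characteristic zero, and Ganapathy \cite{gan2} extended the resulting embedding theorem to positive characteristic. These methods concern generic behavior, where one may invert a nonzero function. We use a single weight space of the shift, and nothing has to be inverted.

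\subsection{Outline}
Section~\ref{s:bg} contains definitions and standard facts. The shift theorem is proved in Section~\ref{s:shift}, and a reader who knows the Schur derivative can start there. Section~\ref{s:fg} treats regularity and noetherianity, and Section~\ref{s:other} treats other algebras.

\subsection{Notation}
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$k$] an infinite field of any characteristic
\item[$\GL$] the group $\bigcup_n \GL_n(k)$, acting on $\bV$
\item[$\fm$] the ideal of $R$ generated by the $x_i$
\item[{$[n]$}] the set $\{1, \ldots, n\}$
\item[$Y_n$] a vector space with basis $y_1, \ldots, y_n$, on which $\GL$ acts trivially
\item[$x_I$, $y_I$] the exterior monomials indexed by a finite set $I$, in increasing order
\end{description}

\section{Background}\label{s:bg}

\subsection{Polynomial representations}
The \emph{polynomial} representations of $\GL$ are the subquotients of direct sums of tensor powers of $\bV$. As in \cite{gan1}, we identify them with strict polynomial functors, where infinite direct sums are allowed. We need only the following standard facts; see \cite[Sections~2 and~3]{fs97}.

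\begin{enumerate}[label=(P\arabic*)]
\item A polynomial representation $W$ can be evaluated on any vector space $U$, and $W(\bV) = W$. Evaluation is exact and respects tensor products. A linear map $f \colon U \to U'$ functorially induces a map $W(U) \to W(U')$, natural in $W$, which we also denote by $f$. There is a grading $W = \bigoplus_{d \ge 0} W_d$, where $t \cdot \id_U$ acts on $W_d(U)$ by $t^d$.

\item There is a decomposition into weight spaces
\[
W(Y_n \oplus U) = \bigoplus_{\alpha \in \bN^n} W(Y_n \oplus U)^{[\alpha]},
\]
where $\diag(t_1, \ldots, t_n) \oplus \id_U$ acts on the summand of weight $\alpha$ by $t_1^{\alpha_1} \cdots t_n^{\alpha_n}$ for all $t_i \in k$. Taking all $t_i = 0$, we see that the summand of weight zero is $W(U)$, and that the projection onto it is induced by the projection $Y_n \oplus U \to U$.

\item The representation $W$ has finite length if and only if $W_d = 0$ for $d \gg 0$ and $W(U)$ is finite dimensional for every finite dimensional $U$.
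\end{enumerate}

\subsection{\texorpdfstring{$R$}{R}-modules}
An $R$-module is a polynomial representation $M$ with a left action of $R$ such that $R \otimes M \to M$ is $\GL$-equivariant. Submodules and maps are understood to be equivariant. By (P1), each $M(U)$ is a module over $\lw(U)$.

We say that $M$ is \emph{finitely generated in degrees $\le d$} if it is a quotient of $R \otimes W$, where $W$ has finite length and lies in degrees $\le d$. For $d < 0$, this means that $M = 0$. A module is \emph{finitely generated} if this holds for some $d$.

\subsection{The Schur derivative}
The \emph{Schur derivative}, or \emph{shift}, of $M$ is defined by $\Sh(M)(U) = M(Y_1 \oplus U)^{[1]}$. Its iterates are
\[
\Sh^n(M) = M(Y_n \oplus \bV)^{[1^n]},
\]
where $1^n = (1, \ldots, 1)$. If $M$ is an $R$-module, then so is $\Sh^n(M)$, through the inclusion $R \subset \lw(Y_n \oplus \bV)$. The functor $\Sh$ lowers degrees by one. It is exact, because evaluating and taking a weight space are both exact.

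\subsection{Semi-induced modules}
We call $R \otimes W$ an \emph{induced} module; in this note $W$ always has finite length. A module is \emph{semi-induced} if it is built from induced modules by finitely many extensions. If we forget the action of $\GL$, such a module is free over $R$. Hence it is flat.

\section{The Shift Theorem}\label{s:shift}

\subsection{Shifts of induced modules}
The first lemma is the Leibniz rule for $\Sh^n$; compare \cite[Lemma~4.3]{gan1} and \cite[Proposition~2.12]{cefn}.

\begin{lemma}\label{lem:induced}
Let $W$ be a finite length polynomial representation in degrees $\le d$. For each $n \ge 0$, there is a decomposition of $R$-modules
\[
\Sh^n(R \otimes W) = (R\, y_{[n]} \otimes W) \oplus Q,
\]
where $Q \cong R \otimes W'$ for a finite length representation $W'$ in degrees $\le d-1$.
\end{lemma}

\begin{proof}
We have $\lw(Y_n \oplus \bV) = \bigoplus_{S \subset [n]} R\, y_S$, and each summand is isomorphic to $R$. The part of $\lw(Y_n \oplus \bV) \otimes W(Y_n \oplus \bV)$ of weight $1^n$ is therefore
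\[
\bigoplus_{S \subset [n]} R\, y_S \otimes W_S,
\]
where $W_S \subset W(Y_n \oplus \bV)$ is the subspace of weight $0$ in $y_i$ for $i \in S$ and weight $1$ in $y_i$ for $i \notin S$. The representation $W_S$ lies in degrees $\le d - (n - |S|)$, and it has finite length by (P3). By (P2), we have $W_{[n]} = W$. Let $Q$ be the sum of the terms with $S \ne [n]$.
\end{proof}

Since $\Sh$ is exact, it follows that $\Sh$ preserves semi-induced modules, and also finite generation in degrees $\le d$.

\subsection{Polarizing a relation}

\begin{proposition}\label{prop:key}
Let $L$ be an irreducible polynomial representation of degree $d$, and let $N$ be a nonzero submodule of $R \otimes L$. Then $\Sh^r((R \otimes L)/N)$ is finitely generated in degrees $\le d-1$ for some $r \ge 0$.
\end{proposition}

\begin{proof}
Choose a nonzero homogeneous element of $N$, say
\[
z = \sum_{|I| = r} x_I \otimes w_I, \qquad w_I \in L.
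\]
After applying a permutation matrix, we may assume that $w = w_{[r]}$ is nonzero. Define a linear map $f \colon \bV \to Y_r \oplus \bV$ by $f(x_i) = x_i + y_i$ for $i \le r$ and $f(x_i) = x_i$ for $i > r$. The element
\[
f(z) = \sum_{|I| = r} f(x_I) \otimes f(w_I)
\]
belongs to $N(Y_r \oplus \bV)$, so its component $z'$ of weight $1^r$ belongs to $\Sh^r(N)$.

Write $\Sh^r(R \otimes L) = (R\, y_{[r]} \otimes L) \oplus Q$ as in Lemma~\ref{lem:induced}. To find the component of $z'$ in the first summand, we project each $f(x_I)$ to $R\, y_{[r]}$ and each $f(w_I)$ to weight zero. The first projection gives $y_{[r]}$ if $I = [r]$. It gives zero for every other $I$, since then some $y_i$ does not occur in $f(x_I)$. The second projection gives $w_I$ by (P2), since $f$ followed by $Y_r \oplus \bV \to \bV$ is the identity. Thus
\[
z' \equiv y_{[r]} \otimes w \pmod{Q}.
\]
As $L$ is irreducible, the $\GL$-orbit of $y_{[r]} \otimes w$ generates $R\, y_{[r]} \otimes L$. Hence $\Sh^r(N) + Q = \Sh^r(R \otimes L)$. By exactness of $\Sh$, the module $\Sh^r((R \otimes L)/N)$ is a quotient of $Q$, which is finitely generated in degrees $\le d-1$.
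\end{proof}

\begin{example}
The ideal $\fm$ is a quotient of $R \otimes \bV$, and $z = x_1 \otimes x_1$ is a relation. Here $z' = y_1 \otimes x_1 + x_1 \otimes y_1$. This relation shows that $\Sh(\fm)$ is generated by the image of $1 \otimes y_1$, which has degree zero. Indeed, $\Sh(\fm) \cong R$.
\end{example}

\subsection{Proof of the shift theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Call a module $M$ \emph{good} if $\Sh^n(M)$ is semi-induced for all sufficiently large $n$. Induced modules are good by Lemma~\ref{lem:induced}, and extensions of good modules are good because $\Sh$ is exact. Also, $M$ is good if some $\Sh^r(M)$ is.

We show by induction on $d$ that every module $M$ finitely generated in degrees $\le d$ is good. For $d < 0$, we have $M = 0$. For $d \ge 0$, choose a surjection $R \otimes W \to M$ with $W$ of finite length in degrees $\le d$. A composition series of $W$ gives a finite filtration of $M$ whose graded pieces have the form $(R \otimes L)/N$, with $L$ irreducible of degree $\le d$. If $N = 0$, the piece is induced. If $N \ne 0$, some shift of the piece is finitely generated in degrees $\le d-1$ by Proposition~\ref{prop:key}, and that shift is good by induction. So all the pieces are good, and hence so is $M$.
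\end{proof}

\section{Structure of finitely generated \texorpdfstring{$R$}{R}-modules}\label{s:fg}

In positive characteristic, $\Sh$ kills representations of arbitrarily large degree. This cannot happen inside a fixed finitely generated module.

\begin{lemma}\label{lem:bounded}
Let $M$ be finitely generated in degrees $\le d$, and let $T$ be a subquotient of the $\GL$-representation $M$. If $\Sh^n(T) = 0$, then $T_j = 0$ for all $j \ge n + 2d$.
\end{lemma}

\begin{proof}
Write $M$ as a quotient of $R \otimes W$ with $W$ in degrees $\le d$. A weight of the diagonal torus of $\GL$ on $T_j$ is the sum of a weight of $R$ and a weight of $W$. The first has at least $j-d$ entries equal to $1$, and the second has at most $d$ nonzero entries. So the sum has at least $j - 2d$ entries equal to $1$. If $T_j \ne 0$ and $j - 2d \ge n$, then by permuting coordinates we find a weight of $T$ that begins with $1^n$. Identifying $\bV$ with $Y_n \oplus \bV$, we get $\Sh^n(T) \ne 0$.
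\end{proof}

\subsection{Regularity}
Let $t_i(M)$ be the supremum of the degrees in which $\Tor_i^R(k, M)$ is nonzero, or $-1$ if this group vanishes. The module $M$ has \emph{finite regularity} if $t_i(M) - i$ is bounded above.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $M$ be finitely generated in degrees $\le d$. We induct on $d$, the case $d < 0$ being trivial. By Theorem~\ref{thm:shift}, there is an even $n$ such that $F = \Sh^n(M)$ is semi-induced. Since $n$ is even, multiplication by $y_{[n]}$ defines an $R$-linear map $\iota_X \colon X \to \Sh^n(X)$, natural in the $R$-module $X$. Consider the exact sequence
\[
0 \to T \to M \xrightarrow{\iota_M} F \to C \to 0.
\]

For an induced module, $\iota$ is an isomorphism onto the first summand in Lemma~\ref{lem:induced}. This has two consequences. First, if $M$ is a quotient of $R \otimes W$, then $C$ is a quotient of the corresponding module $Q$. So $C$ is finitely generated in degrees $\le d-1$, and it has finite regularity by induction. Second, $\iota$ is injective on induced modules, and hence on their extensions. In particular, $\iota_F$ is injective.

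The maps $\iota_F$ and $\Sh^n(\iota_M)$ have the same kernel, since both multiply an element of $F \subset M(Y_n \oplus \bV)$ by the product of $n$ further new variables. Thus $\Sh^n(T) = 0$, and $T$ lies in degrees $< n + 2d$ by Lemma~\ref{lem:bounded}. The Koszul resolution of $k$ over $R$ has its $i$th term generated by $\Div^i(\bV)$, in degree $i$. It follows that $t_i(T) < i + n + 2d$.

Since $F$ is flat, we have $\Tor_i^R(k, M/T) \cong \Tor_{i+1}^R(k, C)$ for $i \ge 1$. Therefore
\[
t_i(M) \le \max\bigl(t_i(T),\, t_{i+1}(C)\bigr) \qquad \text{for } i \ge 1.
\]
Together with $t_0(M) \le d$, this bounds $t_i(M) - i$.
\end{proof}

\subsection{Noetherianity}
We also recover \cite[Theorem~3.2]{gan1}.

\begin{theorem}\label{thm:noeth}
Every submodule $N$ of a finitely generated $R$-module $M$ is finitely generated.
\end{theorem}

\begin{proof}
Suppose that $M$ is finitely generated in degrees $\le d$, and choose $n$ such that $\Sh^n(M/N)$ is semi-induced. If we forget the action of $\GL$, this module is free, so the inclusion $\Sh^n(N) \subset \Sh^n(M)$ splits. Hence
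\[
\Sh^n(N)/\fm\Sh^n(N) \to \Sh^n(M)/\fm\Sh^n(M)
\]
is injective, and its source lies in degrees $\le d$. Since $\fm \Sh^n(N) \subset \Sh^n(\fm N)$, the source surjects onto $\Sh^n(N/\fm N)$. Thus $\Sh^{n+d+1}(N/\fm N) = 0$, and $N/\fm N$ has bounded degree by Lemma~\ref{lem:bounded}. By the graded Nakayama lemma, $N$ is generated by finitely many of its graded pieces. Each of these has finite length by (P3).
\end{proof}

\section{Other \texorpdfstring{$\GL$}{GL}-algebras}\label{s:other}

Let $A$ be a \emph{$\GL$-algebra}, that is, a commutative algebra in the category of polynomial representations, and assume $A_0 = k$. Finitely generated and semi-induced $A$-modules are defined as for $R$. For $m \ge 1$, the \emph{Hasse--Schur derivative} of \cite{gan2} is the exact functor given by $\Sh_m(M)(U) = M(Y_1 \oplus U)^{[m]}$.

\begin{proposition}\label{prop:general}
Fix $m \ge 1$, and assume the following.
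\begin{enumerate}[label=(\alph*)]
\item Multiplication $A(U) \otimes A(U') \to A(U \oplus U')$ is an isomorphism for all $U$ and $U'$. Each graded piece of $A(k)$ has dimension at most one, and the piece of degree $m$ is nonzero.
\item Every nonzero $\GL$-stable ideal of $A$ contains, for some $r$, a nonzero vector of weight $(m^r) = (m, \ldots, m)$.
\end{enumerate}
Then for every finitely generated $A$-module $M$, the module $\Sh_m^n(M)$ is semi-induced for $n \gg 0$.
\end{proposition}

\begin{proof}
By (a), a homogeneous basis of $A(k)$ containing $1$ gives monomial bases $\{x^\alpha\}$ of $A$ and $\{y^\alpha\}$ of $A(Y_n)$, indexed by their weights, and $A(Y_n \oplus \bV) = \bigoplus_\alpha A\, y^\alpha$. Hence
\[
\Sh_m^n(A \otimes W) = \bigoplus_{\alpha} A\, y^\alpha \otimes W(Y_n \oplus \bV)^{[(m^n) - \alpha]},
\]
where the sum is over the monomials with all $\alpha_i \le m$. So Lemma~\ref{lem:induced} holds with $y^{(m^n)}$ in place of $y_{[n]}$.

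Now let $L$ be irreducible, and let $N \subset A \otimes L$ be a nonzero submodule. The elements $(\id \otimes \lambda)(z)$, for $z \in N$ and $\lambda \in L^*$, span a nonzero $\GL$-stable ideal. By (b), there are an integer $r$ and an element $z = \sum_\alpha x^\alpha \otimes w_\alpha$ of $N$ with $w = w_{(m^r)} \ne 0$. Passing to a homogeneous component, we may assume that $|\alpha| = mr$ in every term.

Let $f$ be as in Proposition~\ref{prop:key}. For degree reasons, the component of $f(x^\alpha)$ in $A\, y^{(m^r)}$ is a scalar multiple of $y^{(m^r)}$, so it can be computed after applying the projection $Y_r \oplus \bV \to Y_r$. This projection takes $f(x^\alpha)$ to $y^\alpha$ if $\alpha$ is supported in $[r]$, and to zero otherwise. Thus the component of $f(z)$ of weight $(m^r)$ is congruent to $y^{(m^r)} \otimes w$ modulo $Q$. The end of the proof of Proposition~\ref{prop:key} and the induction in Section~\ref{ss:proof} now apply without change.
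\end{proof}

\begin{corollary}\label{cor:other}
Suppose that $k$ has characteristic $p > 0$. The conclusion of Proposition~\ref{prop:general} holds in the following cases.
\begin{enumerate}[label=(\roman*)]
\item $A = \Sym(\bV)/(x_1^q, x_2^q, \ldots)$ and $m = q/p$, where $q > 1$ is a power of $p$.
\item $A$ is the subalgebra of the Frobenius twist $\Div(\bV)^{(a)}$ generated by the elements of degree $\le p^b$, and $m = p^a$. Here $a \in \bN$ and $a \le b \le \infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), the algebra $A$ has a basis of monomials with exponents $< q$. In (ii), it has a basis of divided power monomials with exponents $< p^{b-a+1}$, in variables of degree $m$. This gives (a). For (b), let $J$ be a nonzero $\GL$-stable ideal. It is spanned by monomials, since the weight spaces of $A$ have dimension at most one.

In case (i), the ideal $J$ contains $(x_1 \cdots x_s)^{q-1}$ for some $s$. Replace each $x_i$ by a sum $u_1 + \cdots + u_p$ of $p$ variables, using disjoint sets of variables for different $i$. In
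\[
(u_1 + \cdots + u_p)^{q-1} = (u_1 + \cdots + u_p)^{m-1}(u_1^m + \cdots + u_p^m)^{p-1},
\]
the monomial $u_1^{m-1} u_2^m \cdots u_p^m$ has coefficient $(p-1)! \ne 0$. So $J$ contains the product of these $s$ monomials. Multiplying by the variable $u_1$ from each set, we get an element of weight $(m^{ps})$.

In case (ii), take a monomial in $J$. In each factor $x_i^{[e]}$, replace $x_i$ by a sum $u_1 + \cdots + u_e$, again using disjoint sets of variables. The monomial $u_1 \cdots u_e$ has coefficient $1$ in $(u_1 + \cdots + u_e)^{[e]}$. So $J$ contains a product of distinct variables, which after renumbering has weight $(m^r)$ for some $r$.
\end{proof}

Case (i) is \cite[Theorem~E]{gan2}. Case (ii) gives \cite[Theorems~E and~5.6]{gan3}. For $b = \infty$, the module is assumed there to be finitely presented, and the corollary shows that finite generation is enough.

\end{document}
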